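# The Iordanskii force on half-quantum and other twisted vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The force from thermal quasiparticles on a vortex is considered for superfluids whose order parameter has an internal orientation. The known low-temperature value of the transverse force, $D'=-\kappa\rho_n$, rests on weak scattering. Goldstone waves whose polarization is twisted by the vortex are scattered strongly even at the longest wavelengths. Their force is derived from the momentum balance to all orders in the twist. Each twisted branch contributes its Iordanskii value multiplied by $Z_0-\Lambda\ln(T_*/T)$, where $Z_0$ and $\Lambda>0$ are explicit universal numbers. The Iordanskii value is therefore the low-temperature limit if and only if no branch is twisted. Otherwise the force has the opposite sign and is larger by an unbounded logarithm.

For the half-quantum vortex of a spin-1 condensate the scattering problem is also derived from the Bogolyubov equations. Here $\Lambda=1-\cos\pi\sqrt2$, and the static spin distribution fixes $T_*$. The results are compared with other approaches.

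## I. Introduction

A vortex with circulation $\kappa$ moves according to

$$
\rho_s[(\vec v_L-\vec v_s)\times\vec\kappa]=D\vec w+D'[\hat z\times\vec w],\qquad \vec w=\vec v_n-\vec v_L , \tag{1}
$$

where $\vec v_L$, $\vec v_s$ and $\vec v_n$ are the vortex, superfluid and normal velocities. The term with $D'$ is the Iordanskii force [1]. Sonin [2] traced it to Aharonov-Bohm interference and obtained $D'=-\kappa\rho_n$, in the Born approximation for phonons and quasiclassically for an arbitrary spectrum. He also discussed its reduction for high-energy BCS quasiparticles. For phonons the effective Magnus density $\rho_M=\rho_s-D'/\kappa$ equals the total density $\rho$.

The Berry-phase approach gave $D'=0$ and $\rho_M=\rho_s$ instead [3,4]. Wexler and Thouless [5] objected that the partial-wave formula for the force [6] had been obtained by rearranging divergent series. Later calculations supported the Iordanskii value [7–9]. A recent refinement [10] finds a relative correction of order $(\kappa k/c)^2$ for phonons with wave number $k$ and speed $c$. In these calculations of the phonon force, scattering becomes weak as $k\to0$.

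This need not happen when the order parameter has an orientation which turns around the vortex. An example is the half-quantum vortex of a spin-1 condensate [11], which has been observed [12]. We use the following terms.

- A *branch* is one polarization of the gapless waves. Its share of the normal density is $\rho_{n,b}$.
- The *twist* $\alpha$ of a branch, $|\alpha|\le1/2$, is defined by the factor $e^{2\pi i\alpha}$ that its polarization acquires on being carried around the vortex. The branch is *twisted* if $\alpha\ne0$.

For the class of superfluids specified in Sec. II A, we show that as $T\to0$

$$
D'=-\kappa\sum_b Z_b\,\rho_{n,b},\qquad
Z_b=\begin{cases}1,&\alpha_b=0,\\[2pt] Z_0(\alpha_b)-\Lambda(\alpha_b)\ln(T_*/T),&\alpha_b\neq0,\end{cases} \tag{2}
$$

with errors in $Z_b$ that vanish as a power of $T$. The coefficient of the logarithm is even in $\alpha$ and positive:

$$
\begin{aligned}
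\Lambda(\alpha)&=\alpha\left[\cos\pi\sqrt{1-2\alpha}-\cos\pi\sqrt{1+2\alpha}\right],\qquad 0<\alpha<\tfrac12,\\
\Lambda(\tfrac12)&=1-\cos\pi\sqrt2 .
\end{aligned} \tag{3}
$$

The number $Z_0$ is given by a convergent series, and the core enters only through $T_*$. The phonon result of Ref. [2] is the case $\alpha=0$. Any nonzero twist changes the leading term.

Aharonov-Bohm scattering by an order-parameter texture is itself known. It was discussed for half-quantum vortices in $^3$He-A [13,14]. The closest calculation is that of March-Russell, Preskill and Wilczek [15], who found the cross-section of a massive field twisted by a global vortex. The drag caused by Aharonov-Bohm scattering is familiar for cosmic strings [16]. To our knowledge, the transverse force from twisted Goldstone waves has not been calculated before.

Section II sets up the hydrodynamics and the momentum balance. Section III derives Eqs. (2) and (3) by a matched long-wavelength expansion. Section IV treats the spin-1 condensate microscopically, and Sec. V discusses other approaches. Convergence and remainders are examined in the Appendices. We set $\hbar=k_B=1$.

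## II. How the force on a twisted vortex appears

### A. Hydrodynamics with an internal orientation

Let $\Phi$ be the velocity potential. The orientation $\hat d$ is a point of a compact manifold $M$ on which the internal symmetry group acts transitively. We consider a Galilean-invariant superfluid without spontaneous magnetization, with the long-wavelength Lagrangian

$$
\mathcal L=P(\mu)+\frac{\chi(\mu)}2\left|(\partial_t+\vec\nabla\Phi\cdot\vec\nabla)\hat d\right|^2-\frac{K(\mu)}2|\vec\nabla\hat d|^2,
\qquad \mu=-\dot\Phi-\tfrac12(\vec\nabla\Phi)^2 . \tag{4}
$$

It describes sound with speed $c$ and internal ("spin") waves with speed $c_s=\sqrt{K/\chi}$. We make four assumptions.

1. The manifold $M$ is locally symmetric, that is, its curvature tensor is covariantly constant. Equation (4) contains all terms with up to three derivatives. Examples of $M$ are a sphere and the rotation group with an isotropic metric.
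2. The vortex is straight, stable, and axisymmetric up to a rotation of the order parameter. Outside a core of radius $\xi$, $\Phi=\kappa\varphi/2\pi$ with $\kappa>0$, and $\hat d(\varphi)$ runs uniformly along a geodesic of $M$. We write $\vec v_v=\vec\kappa\times\vec r/2\pi r^2$.
3. The core is lossless and does not convert a twisted branch into another branch. The only bounded static solutions in a twisted branch are rigid rotations of the vortex, and every marginal channel (defined below) contains one.
4. The quasiparticles are dilute, and their mean free path greatly exceeds their wavelength. As in Ref. [2], $\vec v_n$ is the drift velocity of the incoming quasiparticles.

### B. Twist and curvature

Write a small deviation $\eta$ of $\hat d$, normal to the geodesic, in a frame parallel-transported along it. The second variation of Eq. (4), through three derivatives, is

$$
\mathcal L_2=\frac\chi2\dot\eta^2+\chi\,\dot\eta\cdot(\vec v_v\cdot\vec\nabla)\eta-\frac K2\left[(\vec\nabla\eta)^2-\frac{\eta\cdot R\eta}{r^2}\right]. \tag{5}
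$$

Here $R\eta=\mathrm{Riem}(\eta,\partial_\varphi\hat d)\,\partial_\varphi\hat d$ is the curvature term in the second variation of a geodesic. By assumption 1, $R$ is constant in this frame and commutes with the holonomy around the vortex. Their common complex eigenvectors define the branches. In a branch with twist $\alpha$, the allowed harmonics $e^{il\varphi}$ have $l\in\alpha+\mathbb Z$.

The twist fixes the eigenvalue of $R$. A global rotation takes the vortex into another static solution, so it gives an allowed solution of $\partial_\varphi^2\eta+R\eta=0$. Because the group is transitive, some rotation has a nonzero component in each branch. Hence $R=l^2$ for some allowed $l$.

Stability requires $l^2\ge R$ for every allowed $l$, since otherwise a perturbation spread over a wide range of $\ln r$ would lower the energy. Therefore $R=\alpha^2$.

For $\eta\propto\psi_l(r)e^{il\varphi+ik_zz-i\omega t}$, Eq. (5) now gives

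$$
\psi_l''+\frac{\psi_l'}r+\left[k^2-\frac{l^2-\alpha^2+2\gamma l}{r^2}\right]\psi_l=0,
\qquad \gamma=\frac{\kappa\omega}{2\pi c_s^2}, \tag{6}
$$

where $k^2=\omega^2/c_s^2-k_z^2$. In a film, $k_z=0$. The Doppler parameter $\gamma$ is small at low frequency, but $\alpha$ is not.

In every twisted branch the curvature cancels the centrifugal barrier of the channel $l=\alpha$. We call this channel *marginal*. For $\alpha=1/2$, both $l=\pm1/2$ are marginal. If $|\alpha|<1/2$, the argument above already places a rigid rotation in the marginal channel, as assumption 3 requires.

A director turning by $\pi$ on a sphere has one twisted branch, with $\alpha=1/2$. A frame turning by $2\pi s$, $0<s<1$, has two, with $\alpha=\pm s/2$. Sound and the spin wave polarized along the geodesic are never twisted.

### C. Momentum balance

In the frame of a free vortex, the mean momentum flux through a large circle vanishes. The flux is the Noether tensor

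$$
\Pi_{ij}=\mathcal L\,\delta_{ij}-\sum_{q=\Phi,\hat d}\frac{\partial\mathcal L}{\partial(\partial_jq)}\,\partial_iq .
$$

At second order in the wave amplitude it has one part linear in the mean fields and another quadratic in the waves.

The mean gradients tend to constants at infinity (Appendix A). These are $\vec v_s-\vec v_L$ for $\Phi$ and zero for $\hat d$, since no spin current is imposed. The first part therefore gives the classical Magnus force. At $\vec w=0$ the quasiparticles are in equilibrium with the vortex, and they only replace $\rho$ by $\rho_s$ in that force [2,4]. So $D$ and $D'$ may be calculated at $\vec v_s=\vec v_L$.

The second part gives the force $F_i=-\oint\Pi^w_{ij}\,dS_j$. Up to terms $O(r^{-2})$, which carry no flux at infinity,

$$
\begin{gathered}
\Pi^w_{ij}=T_{ij}+v_{vi}\,j^w_j,\\
T_{ij}=\Big\langle\mathcal L_2\delta_{ij}-\frac{\partial\mathcal L_2}{\partial(\partial_j\eta)}\cdot\partial_i\eta\Big\rangle,\qquad
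\vec j^{\,w}=-\chi\langle\dot\eta\cdot\vec\nabla\eta\rangle .
\end{gathered} \tag{7}
$$

The term containing the wave mass current $\vec j^{\,w}$ arises because $\mathcal L_2$ depends on $\vec\nabla\Phi$.

## III. Iordanskii force beyond the Born approximation

### A. The force in terms of partial waves

Define the effective index $\nu_l$ of the solution regular in the core by

$$
\psi_l\to\sqrt{\frac2{\pi kr}}\,\cos\left(kr-\frac{\pi\nu_l}2-\frac\pi4\right). \tag{8}
$$

An incoming amplitude $b_l$ then produces the outgoing amplitude $-ie^{-i\pi\nu_l}b_l$.

Quanta arriving from the direction $\hat r$ have momentum $-k\hat r$ and occupation $n_0(\omega+k\,\hat r\cdot\vec w)$, where $n_0$ is the Planck function. To first order in $\vec w$ this correlates only adjacent channels:

$$
\langle b_lb_{l+1}^*\rangle=\tfrac12\,n_0'(\omega)\,k\,(w_x+iw_y). \tag{9}
$$

Appendix A shows that the radius of the circle may be sent to infinity separately for each pair $(l,l+1)$. For a fixed pair, the second term of $\Pi^w$ drops out in this limit. The first is the radial flux of incoming and outgoing quanta, each carrying momentum $k$. A channel with unit occupation carries $d\omega/2\pi$ quanta per unit time. Hence, for a film,

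$$
F_x+iF_y=-\int\frac{d\omega}{2\pi}\,k\sum_l\langle b_lb_{l+1}^*\rangle\left[1+e^{i\pi(\nu_{l+1}-\nu_l)}\right].
$$

For a line one also integrates over $dk_z/2\pi$. By Eq. (1), $F_x+iF_y=(D+iD')(w_x+iw_y)$. One branch in dimension $d=2$ or $3$ therefore contributes

$$
D+iD'=\int\frac{d^dp}{(2\pi)^d}\,(-n_0')\,\frac{k^2}2\,\frac{c_s^2}\omega\,\Sigma,
\qquad
\Sigma=\sum_l\left[1+e^{i\pi(\nu_{l+1}-\nu_l)}\right], \tag{10}
$$

where $\vec p$ is the full wave vector. The same integral without the factor $c_s^2\Sigma/\omega$ is $\rho_{n,b}$.

In terms of cross-sections, $\Sigma=k(\sigma_\parallel-i\sigma_\perp)$. This is the form of Cleary's formula [6,8], obtained here for any twist. Its terms fall off as $l^{-2}$.

### B. Indices at long wavelengths

Let $\lambda_l=\sqrt{l^2-\alpha^2}$. If $\lambda_l>0$, the wave decreases toward the core as $(kr)^{\lambda_l}$. To leading order it is the regular Bessel solution of Eq. (6), so

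$$
\nu_l=\lambda_l+\gamma e_l,\qquad e_l=l/\lambda_l . \tag{11}
$$

In a marginal channel the wave reaches the core. We start from the zero mode, as is done for magnetic vortices [17]. At $\omega=0$ the solution is a rigid rotation, so $\psi_l$ tends to a constant outside the core, with no $\ln r$ term. To first order in $\omega$, Eq. (6) reads $r(r\psi_l')'=2\gamma l\,\psi_l$ for $\xi\ll r\ll1/k$. Thus

$$
r\psi_l'/\psi_l=2\gamma l\,\ln(r/a). \tag{12}
$$

The integration constant $a$ is a length set by the core. It is real because the core is lossless.

Put $\varsigma^2=2\gamma l$. To this accuracy the inner solution is $\cosh[\varsigma\ln(r/a)]$. The function $(r/a)^{\pm\varsigma}$ is the small-$r$ form of $\Gamma(1\pm\varsigma)(2/ka)^{\pm\varsigma}J_{\pm\varsigma}(kr)$. For small $\varsigma$ the outer solution is therefore proportional to

$$
e^{\varsigma L}J_\varsigma(kr)+e^{-\varsigma L}J_{-\varsigma}(kr),\qquad L=\ln\frac2{ka}-C,
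$$

where $C$ is Euler's constant. Comparison with Eq. (8) gives

$$
\tan\frac{\pi\nu_l}2=\tanh(\varsigma L)\,\tan\frac{\pi\varsigma}2 .
$$

Since $\gamma L^2\to0$ at low frequency, Eq. (11) holds in a marginal channel with

$$
\lambda_l=0,\qquad e_l=2lL . \tag{13}
$$

The logarithm appears because the wave feels the Doppler potential $\gamma/r^2$ at all distances between the core and the wavelength.

### C. Transverse and transport cross-sections

Since $\eta$ is real, twisted branches come in pairs $\pm\alpha$, except that a branch with $\alpha=1/2$ may be its own partner. Complex conjugation gives $\nu^{(-\alpha)}_{-l}(\omega)=\nu^{(\alpha)}_l(-\omega)$. Consequently $\Sigma^{(-\alpha)}(\omega)=\Sigma^{(\alpha)}(-\omega)^*$.

Only the part of $\mathrm{Im}\,\Sigma$ that is odd in $\omega$ thus survives in the total force. The static skew scattering cancels exactly, including its dependence on the core.

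Introduce the weights

$$
W_l=1+\cos\pi(\lambda_{l+1}-\lambda_l).
$$

The odd part of $\mathrm{Im}\,\Sigma$ is $\pi\gamma\sum_l(W_l-1)(e_{l+1}-e_l)$. As $e_l\to\pm1$ for $l\to\pm\infty$, we have $\sum_l(e_{l+1}-e_l)=2$. Averaged over a pair of branches,

$$
\Sigma=A-2\pi i\gamma Z,\qquad A=\sum_lW_l,\qquad Z=1-\frac12\sum_lW_l\,(e_{l+1}-e_l). \tag{14}
$$

The remainders in $A$ and $Z$ vanish as a power of the frequency (Appendix B).

*Untwisted branches.* For $\alpha=0$ all the $W_l$ vanish, so $A=0$ and $Z=1$ whatever the $e_l$ of the lowest channels may be. Sound obeys an equation of the same form, with $c$ in place of $c_s$.

Two further processes occur for untwisted branches: the vortex oscillates in the wave, and one branch can convert into another. Both amplitudes are of first order in $k\xi$. The oscillation changes only $e_{\pm1}$, which drop out. The converted wave does not interfere with the incident one, so it enters the force only at second order. We thus recover the result of Ref. [2] for every untwisted branch.

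*Twisted branches.* Let $0<\alpha<1/2$. The logarithm $e_\alpha=2\alpha L$ enters the two terms of Eq. (14) adjacent to the marginal channel. Hence

$$
Z=Z_0-\Lambda L,\qquad \Lambda=\alpha\,(W_{\alpha-1}-W_\alpha), \tag{15}
$$

where $Z_0$ is the series in Eq. (14) with $L=0$. Since $\lambda_{\alpha\pm1}=\sqrt{1\pm2\alpha}$, this is the first line of Eq. (3). It can be written as

$$
\Lambda=2\alpha\,\sin\frac{\pi(\lambda_{\alpha+1}+\lambda_{\alpha-1})}2\,\sin\frac{\pi(\lambda_{\alpha+1}-\lambda_{\alpha-1})}2 .
$$

By concavity of the square root, $\lambda_{\alpha+1}+\lambda_{\alpha-1}<2$. Both arguments therefore lie in $(0,\pi)$, and $\Lambda>0$.

For $\alpha=1/2$ we have $e_{\pm1/2}=\pm L$, $W_{-1/2}=2$ and $W_{1/2}=W_{-3/2}=1+\cos\pi\sqrt2$. This gives $\Lambda=2-W_{1/2}$, the second line of Eq. (3). The remaining series converge rapidly:

$$
\begin{aligned}
\Lambda&=1-\cos\pi\sqrt2\approx1.266,\\
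Z_0&=1-\frac{3W_{1/2}}{2\sqrt2}-\sum_{l\ge3/2}W_l(e_{l+1}-e_l)=1-0.7783+0.0003\approx0.222,\\
A&=2+2\sum_{l\ge1/2}W_l=2+2(0.7337+0.0061+0.0011+\dots)\approx3.48 .
\end{aligned} \tag{16}
$$

### D. Thermal average and effective Magnus force

Substituting Eq. (14) into Eq. (10) gives $D'=-\kappa\rho_{n,b}\langle Z\rangle$, averaged with the weight that defines $\rho_{n,b}$. The radial integrals follow from

$$
\int_0^\infty\frac{x^se^x\,dx}{(e^x-1)^2}=\Gamma(s+1)\zeta(s)
$$

and its derivative with respect to $s$. In three dimensions $k=p\sin\theta$, and the weight $\sin^2\theta$ gives $\langle\ln\sin\theta\rangle=\ln2-5/6$.

One finds $\langle L\rangle=\ln(T_*/T)$, which completes the derivation of Eq. (2). The constants and the drag, per twisted branch, are as follows.

| | film | line, per unit length |
|---|---|---|
| $\rho_{n,b}$ | $3\zeta(3)T^3/2\pi c_s^4$ | $2\pi^2T^4/45c_s^5$ |
| $T_*a/c_s$ | $2e^{-11/6-\zeta'(3)/\zeta(3)}\approx0.377$ | $e^{-5/4-\zeta'(4)/\zeta(4)}\approx0.305$ |
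| $D$ | $\pi AT^2/12c_s^2$ | $\zeta(3)AT^3/\pi^2c_s^3$ |

The drag is independent of the core and of $\kappa$. It exceeds the phonon drag, which scales as $T^{d+2}$, by two inverse powers of temperature.

The effective Magnus density is

$$
\rho_M=\rho-\sum_{\text{twisted}}\rho_{n,b}\left[1-Z_0+\Lambda\ln\frac{T_*}T\right]. \tag{17}
$$

All the $\rho_{n,b}$ have the same temperature dependence, and every $\Lambda$ is positive. So $D'/\kappa\rho_n\to-1$ if no branch is twisted, and $D'/\kappa\rho_n\to+\infty$ otherwise. In the second case $\rho_M<\rho_s$ at sufficiently low temperature.

## IV. Half-quantum vortex in a spin-1 condensate

Take the atomic mass equal to unity. The interaction energy density is $(g_0\rho^2+g_2\vec S^2)/2$, where $\vec S$ is the spin density and $g_0,g_2>0$ [18]. The ground state is polar, with order parameter $\sqrt\rho\,e^{i\Phi}\hat d$ in the Cartesian spin basis.

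Eliminating $\rho$ and $\vec S$ gives Eq. (4) on a sphere, with $P=\mu^2/2g_0$, $K=\rho$ and $\chi=1/g_2$. Thus $c^2=g_0\rho$ and $c_s^2=g_2\rho$. We now check the twisted branch without using hydrodynamics.

The half-quantum vortex has $\kappa=\pi$ and components $(\Psi_{+1},\Psi_0,\Psi_{-1})=(f_+e^{i\varphi},0,f_-)$, with $f_\pm(r)>0$. Define

$$
\rho_v=f_+^2+f_-^2,\qquad S=f_+^2-f_-^2,\qquad h_n=-\frac12\Delta_r+\frac{n^2}{2r^2}+g_0\rho_v-\mu ,
$$

where $\Delta_r$ is the radial Laplacian. The static equations are $(h_1+g_2S)f_+=0$ and $(h_0-g_2S)f_-=0$. At large $r$ they give $\rho_v-\rho\simeq-1/4g_0r^2$ and $S\simeq-1/4g_2r^2$. Define a length $a$ by the enclosed spin:

$$
\int_0^rS\,r\,dr\simeq-\frac1{4g_2}\ln\frac ra . \tag{18}
$$

The symmetry $\Psi_0\to-\Psi_0$ decouples $\Psi_0$ from the other fluctuations. For

$$
\Psi_0=u\,e^{i(l+1/2)\varphi-i\omega t}+v^*e^{-i(l-1/2)\varphi+i\omega t},
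$$

with half-integer $l$, the Bogolyubov equations are

$$
\begin{aligned}
\omega u&=(h_{l+1/2}+g_2\rho_v)\,u+2g_2f_+f_-\,v,\\
-\omega v&=(h_{l-1/2}+g_2\rho_v)\,v+2g_2f_+f_-\,u .
\end{aligned} \tag{19}
$$

Outside the core, their difference and sum become, to leading order,

$$
\begin{aligned}
\Big(\omega-\frac l{2r^2}\Big)(u+v)&=\frac12\Big(-\Delta_r+\frac{l^2-1/4}{r^2}\Big)(u-v),\\
\Big(\omega-\frac l{2r^2}\Big)(u-v)&=2c_s^2\,(u+v).
\end{aligned}
$$

Eliminating $u+v$ and keeping terms through three derivatives gives Eq. (6) with $\alpha=1/2$.

For $l=1/2$ and $\omega=0$, Eqs. (19) have the exact solution $(u,v)=(f_+,-f_-)$, which is a rigid spin rotation. With $u=f_+x$ and $v=-f_-y$, the quadratic form of their right-hand side becomes

$$
\int\left[\tfrac12f_+^2|x'|^2+\tfrac12f_-^2|y'|^2+2g_2f_+^2f_-^2|x-y|^2\right]r\,dr\ \ge0 .
$$

For $l>1/2$ the centrifugal terms only increase it. Negative $l$ follow by exchanging $u$ and $v$. The twisted branch is therefore stable, and its only bounded static solutions are the two rotations. This verifies assumption 3.

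Now take $l=1/2$ and multiply Eqs. (19) by $f_+$ and $-f_-$. Adding and integrating gives the exact identity

$$
\omega\int_0^r(f_+^2x-f_-^2y)\,r\,dr=-\frac r2\left(f_+^2x'+f_-^2y'\right). \tag{20}
$$

To first order in $\omega$ we may put $x=y=1$ on the left. Outside the core the right-hand side is $-\rho r\psi'/2$, with $\psi=(x+y)/2$. Equation (18) then gives $r\psi'=\gamma\ln(r/a)$, which is Eq. (12). The length in $T_*$ is thus the static length defined by Eq. (18).

Let $\rho_{ph}$ be the normal density of the phonons and $\rho_{sw}$ that of one spin-wave branch. Of the two spin-wave branches, one is twisted and one is not. Equations (2) and (16) give

$$
D'=-\kappa\rho_{ph}+\kappa\rho_{sw}\left[1.266\ln\frac{T_*}T-1.222\right]. \tag{21}
$$

Since $\rho_{sw}/\rho_{ph}=(c/c_s)^{d+2}$, the second term dominates when $g_2\ll g_0$.

For $g_2=g_0$ the length $a$ follows from a known constant. The components $\Psi_{\pm1}$ then decouple, and $\Psi_{+1}$ is a scalar vortex with coupling $2g_0$. Its excess grand potential within radius $r$ is $(\pi\mu/2g_0)\ln(1.464\,r\sqrt{2\mu})$ [19]. The derivative with respect to $\mu$ is the particle deficit, which equals minus the enclosed spin. Comparison with Eq. (18) gives $a^{-1}=1.464\sqrt{2e\mu}$, or $a\approx0.29/c_s$.

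## V. Summary and discussion

We have obtained the low-temperature force on a vortex from Goldstone waves of arbitrary twist. Untwisted branches give the Iordanskii value. Twisted branches give a universal drag proportional to $T^d$, and a reversed transverse force proportional to $T^{d+1}\ln(T_*/T)$.

In terms of the Hall-Vinen parameter, $B'\simeq-2D'/\kappa\rho_n$, since the correction from $D^2$ is of higher order in $T$. Thus $B'$ tends to $2$ for an ordinary vortex and diverges logarithmically to $-\infty$ for a twisted one.

The quasiclassical argument of Ref. [2] determines the force from the phase shifts at large impact parameters. It corresponds to the first term of $Z$ in Eq. (14), and it suffices when the phase shift changes little between neighboring channels. A twist makes this change of order unity near the marginal channel, so the weights $W_l$ must be kept.

Treating the twist as a pure Aharonov-Bohm flux is also insufficient. That would give $\lambda_l=|l|$ and $Z=\cos2\pi\alpha$, with no logarithm. The massive field of Ref. [15] feels an additional repulsive potential and has no marginal channel. For a Goldstone field, symmetry makes the potential attractive and exactly marginal.

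The Berry-phase value $\rho_M=\rho_s$ [3,4] does not describe this regime either. The objection of Ref. [5] does not apply to Eq. (10), which is obtained from an absolutely convergent momentum flux. Viscous dragging of the normal fluid beyond a mean free path [20] is a separate problem, for which our $D$ and $D'$ are the input.

The result requires gapless twisted waves. If an anisotropy such as the quadratic Zeeman term opens a gap, Eq. (2) applies when the gap is much smaller than $T$ and $T\ll c_s/\xi$. Well below the gap, the twisted branch freezes out. We have not treated ferromagnetic magnons, fermionic core states or broken translational invariance.

## Appendix A: Convergence of the momentum flux

The equation of motion following from Eq. (5) is

$$
\ddot\eta+2\vec v_v\cdot\vec\nabla\dot\eta=c_s^2\left(\nabla^2+\alpha^2/r^2\right)\eta .
$$

Averages of total time derivatives vanish, so

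$$
\vec\nabla\cdot\vec j^{\,w}=-\chi\langle\dot\eta\cdot\nabla^2\eta\rangle=-\frac{\chi\kappa}{2\pi c_s^2r^2}\,\partial_\varphi\langle\dot\eta^2\rangle . \tag{A1}
$$

The divergence of $T_{ij}$ is the explicit coordinate derivative of $\mathcal L_2$:

$$
\partial_jT_{ij}=-j^w_j\,\partial_iv_{vj}+\frac K2\langle\eta^2\rangle\,\partial_i\frac{\alpha^2}{r^2}.
$$

The first term is of order $r^{-2}$ and alone would give a conditionally convergent integral. In the divergence of the full flux (7) it cancels, because $\vec\nabla\times\vec v_v=0$:

$$
\partial_j\Pi^w_{ij}=v_{vi}\,\vec\nabla\cdot\vec j^{\,w}+\frac K2\langle\eta^2\rangle\,\partial_i\frac{\alpha^2}{r^2}. \tag{A2}
$$

These identities hold separately for each pair $(l,l+1)$ at fixed $\omega$ and $k_z$. For such a pair the averages depend on angle as $e^{\pm i\varphi}$, so $\partial_\varphi$ in Eq. (A1) produces no factor of $l$. The force $\vec F_l(r)$ evaluated on a circle of radius $r$ therefore obeys

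$$
|d\vec F_l/dr|\le\mathrm{const}\cdot r^{-2}\left(|\psi_l|^2+|\psi_{l+1}|^2\right),
$$

with a constant independent of $l$.

The sum $\sum_l|\psi_l|^2$ is bounded uniformly at large $r$. This follows from the standard estimate $J_\nu^2(x)\le\mathrm{const}\,(|x^2-\nu^2|+x^{4/3})^{-1/2}$ and the exponential decrease for $\nu>2x$. Hence

$$
\sum_l|\vec F_l(\infty)-\vec F_l(r)|=O(1/r),
$$

and the sum over $l$ commutes with the limit $r\to\infty$.

Equation (A1) also shows that the source of the mean flow is $O(r^{-2})$. The other wave contributions to the mass and spin currents carry an explicit factor $1/r$. The induced mean gradients are then $O(r^{-1}\ln r)$ and do not alter the Magnus term in Sec. II C.

## Appendix B: Corrections to the indices

Equation (6) omits the core and terms with four or more derivatives. We estimate their effect up to powers of $\ln k\xi$, with $k$ taken as the exact asymptotic wave number. For a line, factors of $k_z$ count as factors of $k$. The logarithmic singularities at grazing incidence are integrable in Eq. (10).

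*Channels with $\lambda_l>0$.* The core adds a solution $r^{-\lambda_l}$ to $r^{\lambda_l}$. By assumption 3 its coefficient is finite at $\omega=0$, so it changes $\nu_l$ by $O[(k\xi)^{2\lambda_l}]$.

An exterior perturbation $\delta V$ changes $\nu_l$ by $\int\psi_l\,\delta V\,\psi_l\,r\,dr$. The four-derivative terms scale as $\xi^2/r^4$, $\xi^2k^2/r^2$ and $\xi^2k^4$. The last only corrects the dispersion. The others give $O[(k\xi)^{2\min(1,\lambda_l)}]$. Corrections odd in $\omega$ contain one more factor of $k\xi$.

*Marginal channels.* Static perturbations have no effect at $k=0$, because the zero mode is exact. The whole term linear in $\omega$ is contained in Eq. (12). The remaining even and odd corrections are $O(k^2\xi^2)$ and $O(k^3\xi^3)$.

Let $\lambda_*$ be the smallest positive $\lambda_l$, and put $\epsilon=(k\xi)^{2\min(1,\lambda_*)}$. The remainder in Eq. (11) then has an even part $O(\epsilon)$ and an odd part $O(k\xi\epsilon)$.

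At large $|l|$ the wave stays at $r\gtrsim|l|/k$, and these remainders have expansions in $1/|l|$. Their differences between neighboring channels are $O(l^{-2})$, so the estimates can be summed.

Only the odd part of $\mathrm{Im}\,\Sigma$ and the even part of $\mathrm{Re}\,\Sigma$ contribute to the force. The errors in $Z$ and $A$ are therefore $O(\epsilon)$, up to logarithms. For the half-quantum vortex $\lambda_*=\sqrt2$, and the errors in the thermal averages are of order $(T\xi/c_s)^2$ times powers of the logarithm.
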